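\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ps}{\mathcal{P}_s}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\swapnumbers \numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Vanishing subspaces and exact decay in John-Nirenberg spaces]{John-Nirenberg spaces: equality of the vanishing subspaces in the full scale and the exact decay of Morrey type integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
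Korte and Takala proved that the subspaces $VJN_p$ and $CJN_p$ of the John-Nirenberg space coincide, and that Morrey type integrals of a $JN_p$ function vanish on small and on large cubes. We bring both statements to a sharp form. First, the two vanishing subspaces of a nontrivial John-Nirenberg-Campanato space $JN_{(p,q,s)_\alpha}(\R^n)$, $1\le p,q<\infty$, coincide if and only if $n\ge2$ or $\alpha-1/p\notin\{0,\dots,s\}$. Second, we characterize, up to constants, all sequences that occur as the suprema of the Morrey type integrals of a $JN_p$ function over cubes of side length $2^{-j}$.
\end{abstract}

\maketitle

\section{Introduction}

The space $JN_p$, $1<p<\infty$, appeared together with $BMO$ in the 1961 paper of John and Nirenberg \cite{JN}. Its norm is an $\ell^p$ sum of mean oscillations over disjoint cubes. On a bounded cube the space lies between $L^p$ and weak $L^p$. A function that separates it from $L^p$ was constructed by Dafni, Hyt\"onen, Korte and Yue \cite{DHKY}.

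One may subtract polynomials of degree at most $s$ instead of constants, measure the oscillation in $L^q$, and weight it by $|Q|^{-\alpha}$. This gives the John-Nirenberg-Campanato spaces $JN_{(p,q,s)_\alpha}$ of Tao, Yang and Yuan \cite{TYY1,TYY3}, which on a cube are also the spaces of bounded variation studied by Brudnyi and Brudnyi \cite{BB}. The scale contains $JN_p$, Lebesgue spaces, homogeneous Sobolev spaces and $BV$. Other recent work treats $JN_p$ by means of tent spaces \cite{Sh} and of weak type estimates for dyadic mean oscillations \cite{DS}.

The analogues $VJN_p$ and $CJN_p$ of $VMO$ and $CMO$ were introduced in \cite{TYY2}. Takala \cite{Ta} showed that they differ from $L^p$ and from $JN_p$, and Korte and Takala \cite{KT} proved that $VJN_p=CJN_p$. Our first main result decides the same question in the whole scale. For all $1\le p,q<\infty$, $s$ and $\alpha$ for which the space is nontrivial,
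\[
VJN_{(p,q,s)_\alpha}(\R^n)=CJN_{(p,q,s)_\alpha}(\R^n)
\iff n\ge2\ \text{ or }\ \alpha-\tfrac1p\notin\{0,\dots,s\}.
\]
The same condition is equivalent to the density of compactly supported functions in the entire space, and it yields a formula for the distance to the vanishing subspace; see Theorem \ref{equality} and Corollary \ref{distance}. The case $s=\alpha=0$, $q<p$ is the theorem of \cite{KT}. The case $\alpha=(s+1)/n$ corresponds to the density theorem for homogeneous Sobolev spaces of Haj\l asz and Ka\l amajska \cite{HK}.

The equality in \cite{KT} rests on the fact that, for $q=1$ and after a constant has been subtracted from $f\in JN_p$, the Morrey type quantities
\begin{equation}\label{profile}
m_j(f):=\sup_{l(Q)=2^{-j}}|Q|^{1/p}\Big(\fint_Q|f|^q\Big)^{1/q},\qquad j\in\Z,
\end{equation}
tend to zero as $j\to\pm\infty$. That result gives no rate. Our second main result determines the exact behaviour of \eqref{profile} for every $1\le q<p$. We prove that
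\[
\sum_{j\in F}t_j^p\le C\|f\|_{JN_p}^p
\quad\text{whenever $0<t_j\le m_j(f)$ and $t_j$ is nondecreasing on $F\subset\Z$.}
\]
Conversely, every sequence that satisfies such a bound, and the two monotonicity conditions valid for arbitrary functions, is comparable to $(m_j(f))$ for some $f\in JN_p$; see Theorem \ref{rates}. Small and large cubes behave differently. In terms of the side length $r$, the largest possible monotone lower bound as $r\to0$ is $(\log\frac1r)^{-1/p}$. A monotone lower bound $\phi(r)$ as $r\to\infty$ is possible exactly when $\int^\infty\phi(r)^p\,dr/r<\infty$; see Corollary \ref{monotone}.

The first result is proved by cutting off on annuli, as is done for Sobolev functions in \cite{HK}. The upper bound in the second result uses the idea of \cite{KT} that a large Morrey type integral produces two separated cubes with large oscillation. In the converse, the oscillation of a bump is hidden by placing smaller bumps on it, a mechanism that goes back to \cite{DHKY,Ta}. We choose the positions by a best fit rule resembling the buddy system of storage allocation \cite{Kn}.

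\section{Preliminaries}

Cubes are open and have sides parallel to the axes, and distances are measured in the maximum norm. The side length of $Q$ is $l(Q)$. We write $Q(x,r)$ for the cube with center $x$ and side length $r$, and $K_R=(-R,R)^n$. The polynomials of degree at most $s$ form the space $\Ps$. The constants in $\lesssim$ and $\approx$ depend only on $n,p,q,s,\alpha$.

\begin{definition}[$JN_{(p,q,s)_\alpha}$]
Let $1\le p,q<\infty$, $s\in\{0,1,\dots\}$ and $\alpha\in\R$. Put
\[
\lambda:=n\big(\alpha-\tfrac1p\big),\qquad \sigma:=\lambda+\tfrac nq .
\]
For $f\in L^q_{loc}(\R^n)$ let
\[
E(f,U):=\inf_{P\in\Ps}\|f-P\|_{L^q(U)},\qquad \omega_f(Q):=l(Q)^{-\sigma}E(f,Q).
\]
For an open set $\Omega$ let $\|f\|_{JN(\Omega)}^p$ be the supremum of $\sum_i\omega_f(Q_i)^p$ over all families of pairwise disjoint cubes in $\Omega$. We abbreviate $\|f\|=\|f\|_{JN(\R^n)}$. The space $JN=JN_{(p,q,s)_\alpha}(\R^n)$ consists of the functions with $\|f\|<\infty$. For $p>1$, $q=1$ and $s=\alpha=0$ it is denoted by $JN_p$.
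\end{definition}

The usual definition has a projection onto $\Ps$ in place of the infimum, which gives an equivalent seminorm. The seminorm is lower semicontinuous under convergence in $L^q_{loc}$. By Minkowski's inequality it does not increase under mollification.

If $\sigma<0$, then $E(f,K_R)\to0$ for $f\in JN$, so $JN=\Ps$. The same holds if $n\alpha>s+1$. Indeed, near a point where a mollification $g$ of $f$ has $\nabla^{s+1}g\ne0$, the cubes of side length $r$ would contribute a multiple of $r^{(s+1-n\alpha)p}$, which is unbounded as $r\to0$. We therefore always assume that
\begin{equation}\label{range}
\tfrac1p-\tfrac1q\le\alpha\le\tfrac{s+1}n,\qquad\text{that is,}\qquad \sigma\ge0\ \text{ and }\ n\alpha\le s+1.
\end{equation}

We use four elementary facts. First, if $S\subset Q$ are cubes with $l(S)\ge\theta l(Q)$, the equivalence of norms on $\Ps$ gives
\begin{equation}\label{poly}
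l(Q)^i\sup_Q|\nabla^iP|\le C(\theta)\Big(\fint_S|P|^q\Big)^{1/q},\qquad P\in\Ps,\ 0\le i\le s.
\end{equation}
Second, if a connected set $U$ is a finite union of cubes $Q_i$, then comparing best approximations on intersecting cubes by \eqref{poly} gives
\begin{equation}\label{chain}
E(f,U)\le C\sum_iE(f,Q_i),
\end{equation}
where $C$ is invariant under dilations of the configuration. Third, for smooth $f$ Taylor's formula gives
\begin{equation}\label{taylor}
\omega_f(Q)\lesssim |Q|^{1/p}\,l(Q)^{s+1-n\alpha}\sup_Q|\nabla^{s+1}f|.
\end{equation}
Fourth, the number of pairwise disjoint cubes of side length larger than $a$ that meet a bounded set is bounded in terms of $a$ and the set. The last two facts show that $C_c^\infty(\R^n)\subset JN$.

\begin{definition}[$VJN$ and $CJN$]
The space $VJN$ is the closure in $JN$ of
\[
\{f\in C^\infty(\R^n)\cap JN:\ |\nabla^{s+1}f|\in L^p(\R^n)\},
\]
and $CJN$ is the closure of $C_c^\infty(\R^n)$. For $JN=JN_p$ these are the spaces $VJN_p$ and $CJN_p$ of \cite{TYY2}.
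\end{definition}

In Section \ref{decay} we need two known results. For the first see \cite[Proposition 5.1]{DHKY} and \cite[Section 2]{KT}, and for the second \cite[Theorem 5.2]{Ta}.

\begin{theorem}\label{known}
Let $1\le q<p<\infty$.
\begin{itemize}
\item[(i)] $JN_{(p,q,0)_0}(\R^n)=JN_p(\R^n)$ with equivalent seminorms.
\item[(ii)] For every $f\in JN_p(\R^n)$ there is a constant $b$ with $f-b\in L^{p,\infty}(\R^n)$.
\end{itemize}
\end{theorem}

The constant $b$ is unique, and we call $f$ \emph{normalized} if $b=0$. Since $q<p$, a function $f\in JN_p$ is normalized if and only if the sequence \eqref{profile} is bounded. Its size will be measured as follows.

\begin{definition}
Let $a=(a_j)_{j\in\Z}$ be a nonnegative sequence. A \emph{chain under $a$} is a finite sequence $(t_j)_{j\in F}$, $F\subset\Z$, such that $0<t_j\le a_j$, and $t_i\le t_j$ whenever $i<j$. We let $N(a)$ be the supremum of $\sum_{j\in F}t_j$ over all chains under $a$.
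\end{definition}

Clearly $N$ is monotone, homogeneous and invariant under shifts, and
\begin{equation}\label{weak}
t\,\#\{j:a_j\ge t\}\le N(a)\le\sum_ja_j,\qquad t>0.
\end{equation}

\begin{lemma}\label{Nlemma}
\begin{itemize}
\item[(i)] $N(\sup_la^{(l)})\le\sum_lN(a^{(l)})$ for countably many sequences $a^{(l)}$.
\item[(ii)] If $N(a)<\infty$, then $N(a\one_{(-\infty,k]})\to0$ as $k\to-\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(t_j)$ be a chain under the supremum and let $\theta<1$. Assign to each $j$ an index $l$ with $\theta t_j\le a_j^{(l)}$. This splits $(\theta t_j)$ into chains under the sequences $a^{(l)}$, and (i) follows.

For (ii), fix a chain $(t_j)_{j\in F}$ whose sum exceeds $N(a)-\epsilon$. By \eqref{weak} there is $k<\min F$ such that $a_i\le\min_Ft_j$ for all $i\le k$. Every chain under $a\one_{(-\infty,k]}$ can be placed in front of $(t_j)$, so its sum is less than $\epsilon$.
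\end{proof}

\section{Equality of $VJN$ and $CJN$}

Fix $\eta\in C_c^\infty(K_3)$ with $0\le\eta\le1$ and $\eta=1$ on $K_2$, and let $\eta_R(x)=\eta(x/R)$. The positive results of this section come from the following approximation.

\begin{proposition}\label{approx}
Suppose that $n\ge2$ or $\lambda\notin\{0,\dots,s\}$. For every $f\in JN$ there are polynomials $P_R\in\Ps$ such that
\[
\lim_{R\to\infty}\|f-\eta_R(f-P_R)\|=0 .
\]
\end{proposition}

The proof is based on Lemmas \ref{cutoff} and \ref{central}. Both use the tail
\[
\tau(R):=\|f\|_{JN(\R^n\setminus\overline{K_R})}.
\]
It tends to zero as $R\to\infty$. Indeed, a finite family of cubes that almost attains $\|f\|$ lies in some $K_R$, and any disjoint family outside $K_R$ can be added to it.

\begin{lemma}\label{cutoff}
Let $f\in JN$, $P\in\Ps$, $g=f-P$ and $h=(1-\eta_R)g$. Then
\[
\|h\|\lesssim\tau(R)+R^{-\sigma}\|g\|_{L^q(K_{4R}\setminus K_R)}+\sup_{\rho\ge3R}\omega_h(K_\rho).
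\]
\end{lemma}

\begin{proof}
By dilation we may assume that $R=1$. Consider a family of disjoint cubes. Those contained in $K_2$ contribute nothing to $\sum\omega_h(Q)^p$, and those disjoint from $K_3$ contribute at most $\tau(1)^p$. Only a bounded number of the cubes meet $K_3$ and have $l(Q)>\frac14$. Each of these lies in $K_\rho$ with $\rho=3+l(Q)<13\,l(Q)$, so that $\omega_h(Q)\lesssim\omega_h(K_\rho)$.

The remaining cubes have $l(Q)\le\frac14$ and lie in $A'=\{\frac74<|x|<\frac{13}4\}$. For $x\in A'$ and $r_k=2^{-k}$, $k\ge0$, the cube $Q(x,r_k)$ is contained in $A=K_4\setminus\overline{K_1}$. Put
\[
w_k(x):=\omega_f(Q(x,r_k)),\qquad G(x):=\|g\|_{L^q(A)}+\sum_{k\ge0}r_k^{1-n/p}w_k(x).
\]
The cubes $Q(x+z,r_k)$, $z\in r_k\Z^n$, are pairwise disjoint. Hence $\int_{A'}w_k^p\le r_k^n\tau(1)^p$, and
\begin{equation}\label{Gbound}
\|G\|_{L^p(A')}\lesssim\|g\|_{L^q(A)}+\tau(1).
\end{equation}

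Let $Q$ be one of the remaining cubes and let $x\in Q$. Choose $k_0$ with $2l(Q)\le r_{k_0}<4l(Q)$, so that $Q\subset Q(x,r_{k_0})$. Let $P_k$ and $P_Q$ be best approximations of $g$ on $Q(x,r_k)$ and on $Q$. For $0\le i\le s$ and $1\le k\le k_0$ we get from \eqref{poly} that
\begin{gather*}
\sup_Q|\nabla^iP_0|\lesssim\|g\|_{L^q(A)},\qquad
\sup_Q|\nabla^i(P_Q-P_{k_0})|\lesssim r_{k_0}^{\lambda-s}w_{k_0}(x),\\
\sup_Q|\nabla^i(P_k-P_{k-1})|\lesssim r_k^{\lambda-s}\big(w_k(x)+w_{k-1}(x)\big).
\end{gather*}
We add these estimates. By \eqref{range}, $l(Q)^{s+1-n\alpha}\le r_k^{s+1-n\alpha}\le1$ for $k\le k_0$. Since $(s+1-n\alpha)+(\lambda-s)=1-n/p$, it follows that
\[
l(Q)^{s+1-n\alpha}\sup_Q|\nabla^iP_Q|\lesssim G(x),\qquad 0\le i\le s.
\]
Now write $h=(1-\eta)(g-P_Q)+(1-\eta)P_Q$ and apply \eqref{taylor} to the second term. As $x\in Q$ was arbitrary,
\[
\omega_h(Q)\le\omega_f(Q)+C|Q|^{1/p}\inf_QG.
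\]
Summing the $p$th powers and using \eqref{Gbound} finishes the proof.
\end{proof}

\begin{lemma}\label{central}
Suppose that $\sigma>0$, and that $n\ge2$ or $\lambda\notin\{0,\dots,s\}$. If $f\in JN$, then $\omega_f(K_R)\to0$ as $R\to\infty$.
\end{lemma}

\begin{proof}
It suffices to show that $E(f,K_{2^{k+1}})=o(2^{k\sigma})$. Let $A_k=K_{2^{k+1}}\setminus\overline{K_{2^{k-1}}}$.

Assume first that $n\ge2$. Then $A_k$ is a connected finite union of cubes, and \eqref{chain} gives $P_k\in\Ps$ with
\[
\|f-P_k\|_{L^q(A_k)}\lesssim2^{k\sigma}\tau(2^{k-1})=o(2^{k\sigma}).
\]
The set $A_k\cap A_{k+1}$ contains a cube of side length $2^k$. Thus \eqref{poly} yields $\|P_{k+1}-P_k\|_{L^q(K_{2^{k+1}})}=o(2^{k\sigma})$. Consequently the numbers $D_k=\|f-P_k\|_{L^q(K_{2^{k+1}})}$ satisfy $D_{k+1}\le D_k+o(2^{k\sigma})$. Since $\sigma>0$, we obtain $D_k=o(2^{k\sigma})$.

Let now $n=1$. The same argument on each half-line gives $P_k^\pm\in\Ps$ with
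\[
\|f-P_k^\pm\|_{L^q(I_k^\pm)}+\|P_{k+1}^\pm-P_k^\pm\|_{L^q(I_k^\pm)}=o(2^{k\sigma}),\qquad I_k^\pm=\pm(0,2^{k+1}).
\]
Write $P_k^+-P_k^-=\sum_{i=0}^sd_{i,k}x^i$. By \eqref{poly},
\begin{equation}\label{increments}
d_{i,k+1}-d_{i,k}=o(2^{k(\lambda-i)}).
\end{equation}
A best approximation of $f$ on $K_{2^{k+1}}$ is within $O(2^{k\sigma})$ of $P_k^\pm$ in $L^q(I_k^\pm)$, so \eqref{poly} also gives $d_{i,k}=O(2^{k(\lambda-i)})$. If $i<\lambda$, we sum \eqref{increments} from $0$ to $k-1$. If $i>\lambda$, then $d_{i,k}\to0$ and we sum from $k$ to $\infty$. In both cases $d_{i,k}=o(2^{k(\lambda-i)})$, and $i=\lambda$ is excluded. Hence $\|P_k^+-P_k^-\|_{L^q(I_k^-)}=o(2^{k\sigma})$, and therefore $\|f-P_k^+\|_{L^q(K_{2^{k+1}})}=o(2^{k\sigma})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{approx}]
The function $f-\eta_R(f-P_R)$ differs by a polynomial from $h=(1-\eta_R)(f-P_R)$. So we have to make the last two terms in Lemma \ref{cutoff} tend to zero.

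If $\sigma>0$, let $P_R$ be a best approximation of $f$ on $K_{4R}$. Then
\[
R^{-\sigma}\|f-P_R\|_{L^q(K_{4R})}\approx\omega_f(K_{4R}),\qquad
\omega_h(K_\rho)\le\omega_f(K_\rho)+C\omega_f(K_{4R})
\]
for $\rho\ge3R$, and Lemma \ref{central} applies.

If $\sigma=0$, then $E(f,K_R)\le\|f\|$ for all $R$. The best approximations on $K_R$, $R\ge1$, are bounded in $L^q(K_1)$, so along a sequence $R\to\infty$ they converge to some $P\in\Ps$. By Fatou's lemma, $f-P\in L^q(\R^n)$. With $P_R=P$, both terms are at most $\|f-P\|_{L^q(\R^n\setminus K_R)}$, which tends to zero.
\end{proof}

We can now prove the first main result.

\begin{theorem}\label{equality}
Let $1\le p,q<\infty$, $s\in\{0,1,\dots\}$ and $\frac1p-\frac1q\le\alpha\le\frac{s+1}n$. The following conditions on $JN=JN_{(p,q,s)_\alpha}(\R^n)$ are equivalent.
\begin{itemize}
\item[(a)] $VJN=CJN$.
\item[(b)] Every smooth function in $JN$ belongs to $CJN$.
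\item[(c)] The compactly supported functions in $JN$ are dense in $JN$.
\item[(d)] $n\ge2$ or $\alpha-\frac1p\notin\{0,\dots,s\}$.
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition \ref{approx}, (d) implies (b) and (c). Since $CJN\subset VJN$, (b) implies (a).

Suppose that (d) fails, so that $n=1$ and $\lambda\in\{0,\dots,s\}$. Let $f(x)=x^\lambda\chi(x)$, where $\chi$ is smooth, $0\le\chi\le1$, $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Intervals that miss $(0,1)$ have $\omega_f(Q)=0$. Disjoint intervals of length at most $1$ that meet $(0,1)$ contribute a bounded amount, by \eqref{taylor}. At most two longer disjoint intervals meet $(0,1)$, and on these $|f|\le(2l(Q))^\lambda$, whence $\omega_f(Q)\le2^\lambda$. Thus $f\in JN$. Since $f^{(s+1)}\in C_c^\infty(\R)$, we have $f\in VJN$.

If $g\in JN$ has compact support, then $\omega_g(K_R)\to0$, because $\sigma>0$. By dilation,
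\[
\|f-g\|\ge\lim_{R\to\infty}\omega_f(K_R)=\omega_{x^\lambda\one_{(0,\infty)}}(K_1)>0 .
\]
Hence both (a) and (c) fail.
\end{proof}

Let $\|f\|_a$ be defined like $\|f\|$, but with cubes of side length at most $a$, and put $\delta(f):=\lim_{a\to0}\|f\|_a$. The next corollary says that only small cubes affect the distance to $CJN$.

\begin{corollary}\label{distance}
If condition (d) holds and $\alpha<\frac{s+1}n$, then every $f\in JN$ satisfies
\[
\delta(f)\le\dist(f,CJN)\le2\delta(f).
\]
\end{corollary}

\begin{proof}
The seminorm $\delta$ is dominated by $\|\cdot\|$ and vanishes on $C_c^\infty(\R^n)$, by \eqref{taylor}. This gives the first inequality. By (c) it suffices to prove the second one for compactly supported $f$. The mollifications $f_\epsilon$, $\epsilon<1$, satisfy $\|f_\epsilon\|_a\le\|f\|_a$. Only a bounded number of disjoint cubes with $l(Q)>a$ meet the support of $f-f_\epsilon$, so
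\[
\|f-f_\epsilon\|\le2\|f\|_a+C(a,f)\|f-f_\epsilon\|_{L^q(\R^n)}.
\]
Let $\epsilon\to0$ and then $a\to0$.
\end{proof}

\begin{remark}
For $s=\alpha=0$ we have $\alpha-1/p<0$, so Theorem \ref{equality} contains the equality $VJN_p=CJN_p$. For $q=1$ and $\alpha=(s+1)/n$, the seminorm of a smooth function is comparable to $\|\nabla^{s+1}f\|_{L^p}$. Condition (d) then reads ``$n\ge2$ or $p>1$'', which is the condition in \cite{HK}.
\end{remark}

\section{Exact decay of the Morrey type integrals}\label{decay}

In this section $1\le q<p<\infty$ and $s=\alpha=0$. By Theorem \ref{known} we may use $\|\cdot\|$ as the seminorm of $JN_p$. We write $m(f)^p$ for the sequence $(m_j(f)^p)_{j\in\Z}$ and put
\[
\gamma:=\min\Big\{\frac np,\ \frac nq-\frac np\Big\}>0.
\]
The characterization follows from Propositions \ref{upper} and \ref{construction}.

\begin{proposition}\label{upper}
If $f\in JN_p(\R^n)$ is normalized, then $N(m(f)^p)\lesssim\|f\|^p$.
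\end{proposition}

We may assume that $f\neq0$, and we abbreviate $m_j=m_j(f)$. Call $j$ \emph{good} if $m_k\le2^{\gamma|k-j|/2}m_j$ for all $k\in\Z$. The following lemma is a variant of \cite[Proposition 3.1]{KT}.

\begin{lemma}\label{twocubes}
There is an integer $L=L(n,p,q)\ge1$ with the following property. For every good $j$ there are cubes $R'$ and $R''$ such that
\[
\dist(R',R'')\ge2^{-j-L},\qquad\operatorname{diam}(R'\cup R'')\le2^{-j}(2^{L+1}+1),
\]
and $\omega_f(R'),\,\omega_f(R'')\gtrsim m_j$.
\end{lemma}

\begin{proof}
By scaling assume that $j=0$ and $m_0=1$. Fix $L$ with $\kappa:=2^{-\gamma L/2}\le3^{-n}/16$. Since $0$ is good,
\begin{equation}\label{goodscale}
\|f\|_{L^q(S)}\le\kappa\ \text{ if } l(S)=2^{-L},\qquad
\Big(\fint_R|f|^q\Big)^{1/q}\le\kappa\ \text{ if } l(R)=2^L.
\end{equation}
Take a unit cube $Q$ with $\int_Q|f|^q>\frac12$ and divide it into cubes $S$ of side length $2^{-L}$. The cubes with $\fint_S|f|^q\ge\frac14$ together carry more than $\frac14$ of the integral. By \eqref{goodscale} there are more than $3^n$ of them. So two of them, $S'$ and $S''$, are separated by a slab of width $2^{-L}$ that is orthogonal to a coordinate axis. Choose cubes $R'\supset S'$ and $R''\supset S''$ of side length $2^L$ on opposite sides of the slab. They have the stated distance and diameter.

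A best constant approximation $c$ of $f$ on $R'$ satisfies $|c|\le2\kappa\le\frac18$, by \eqref{goodscale}. Therefore
\[
E(f,R')\ge\|f-c\|_{L^q(S')}\ge\big(\tfrac14-\tfrac18\big)|S'|^{1/q},
\]
and $\omega_f(R')\gtrsim1$. The same applies to $R''$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
Let $\mathcal G$ be the set of good indices and fix $k\in\Z$. As the sequence $(m_j)$ is bounded, $2^{-\gamma|j-k|/2}m_j$ attains its maximum over $j$. A maximizing $j$ is good by the triangle inequality, and it satisfies $m_k\le2^{-\gamma|j-k|/2}m_j$. Thus Lemma \ref{Nlemma}(i), applied to shifts of $m^p\one_{\mathcal G}$, gives
\[
N(m^p)\le\sum_{l\in\Z}2^{-\gamma p|l|/2}N(m^p\one_{\mathcal G})\lesssim N(m^p\one_{\mathcal G}).
\]

Let $(t_j)_{j\in F}$ be a chain under $m^p\one_{\mathcal G}$. After splitting $F$ into residue classes, we may assume that its elements $j_1<j_2<\dots$ differ by at least $2L+2$. Starting from the empty family, we construct families $\mathcal F_i$ of cubes with mutual distances at least $2^{-j_i-L}$. Each $R\in\mathcal F_i$ has a label $t(R)\le t_{j_i}$ with $t(R)\lesssim\omega_f(R)^p$, and the labels add up to at least $t_{j_1}+\dots+t_{j_i}$.

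Suppose that $\mathcal F_{i-1}$ is given, and take $R',R''$ from Lemma \ref{twocubes} with $j=j_i$. At most one cube of $\mathcal F_{i-1}$ has distance less than $2^{-j-L}$ from $R'\cup R''$. Indeed, the distance between two such cubes would be less than
\[
2^{-j}(2^{L+1}+3)\le2^{-j+L+2}\le2^{-j_{i-1}-L}.
\]
Remove this cube, if it exists, and add $R'$ and $R''$, both with the label $t_j$. The removed label is at most $t_j$, because the chain is nondecreasing. So the sum of the labels grows by at least $t_j$.

The last family consists of disjoint cubes, and hence $\sum_Ft_j\lesssim\|f\|^p$.
\end{proof}

We turn to the converse. Let $\psi(x)=\dist(x,\R^n\setminus(0,1)^n)^{n+1}$, and for a cube $Q=y+(0,r)^n$ put $\psi_Q(x)=|Q|^{-1/p}\psi((x-y)/r)$. By a power of two we mean a number $2^i$ with $i\in\Z$.

\begin{proposition}\label{construction}
Let $J\subset\Z$ have a least element, and let $S_0$ be a dyadic cube with $l(S_0)\ge2^{-\min J}$. Let $a_j$, $j\in J$, be powers of two such that $2^{jn}a_j$ is nondecreasing on $J$. Put $a_j=0$ for $j\notin J$ and assume that $N(a)<\infty$. Then there are dyadic cubes $Q_j\subset S_0$ with $l(Q_j)=2^{-j}$ such that
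\[
\Big\|\sum_{j\in J,\ j\le k}a_j^{1/p}\psi_{Q_j}\Big\|^p\lesssim N(a)\qquad\text{for all }k\in J.
\]
\end{proposition}

The series $\sum a_j$ may diverge. The point is to let many bumps share the mass of one finite measure.

\begin{lemma}\label{parcels}
Under the assumptions of Proposition \ref{construction}, there are dyadic cubes $Q_j\subset S_0$ with $l(Q_j)=2^{-j}$ and measures $\mu_k$, $k\in J$, such that $\mu_k(\R^n)\lesssim N(a)$ and
\begin{equation}\label{mass}
\mu_k(S)\ge a_j\big(l(S)/l(Q_j)\big)^{n+1}
\end{equation}
for all $j\in J$ with $j\le k$ and all dyadic cubes $S\subsetneq Q_j$.
\end{lemma}

\begin{proof}
A \emph{parcel} is a pair $(w,S)$, where the weight $w$ is a power of two and $S$ is a dyadic cube. We maintain a countable list of parcels, with repetitions allowed. It starts with the single parcel $(W,S_0)$, where $W$ will be chosen below. We treat the indices $j\in J$ in increasing order. Before step $j$, every parcel will satisfy
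\begin{equation}\label{density}
S=S_0\qquad\text{or}\qquad w\le2^{jn}a_j|S|.
\end{equation}

At step $j$, select a parcel $(w,S)$ whose weight is the smallest among those with $w\ge a_j$. Its existence is shown below. By \eqref{density} we have $l(S)\ge2^{-j}$, so we can choose a dyadic cube $Q_j\subset S$ of side length $2^{-j}$. Replace $(w,S)$ by the following parcels:
\begin{itemize}
\item $(a_j,S),(2a_j,S),(4a_j,S),\dots,(w/2,S)$, if $w>a_j$;
\item $(2^{-i(n+1)}a_j,S')$ for every $i\ge1$ and every dyadic cube $S'\subset Q_j$ with $l(S')=2^{-i}l(Q_j)$.
\end{itemize}
The two groups weigh $w-a_j$ and $a_j$, so the total weight remains $W$. The new parcels satisfy \eqref{density}. Since $2^{jn}a_j$ is nondecreasing, \eqref{density} then holds for the next index as well.

We claim that the process never stops for lack of a parcel. Let $t$ be a power of two and $\beta=1/(n+1)$. At any stage, let $\Sigma(t)$ be the total weight of the parcels lighter than $t$, and put
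\[
T(t):=\sup\sum_{i\in F}2a_i(t_i/a_i)^\beta .
\]
The supremum is over all chains $(t_i)_{i\in F}$ under $a$ such that $F$ consists of indices already treated and each $t_i$ is a power of two with $t_i\le t$. We show by induction that
\begin{equation}\label{invariant}
\Sigma(t)\le t+T(t).
\end{equation}
This is clear at the start. Denote the values after step $j$ by $\Sigma'$ and $T'$. Then $T'\ge T$, and appending $t_j=u:=\min\{a_j,t\}$ to a chain shows that
\[
T'(t)\ge T(u)+2a_j(u/a_j)^\beta.
\]
There are three cases.
\begin{itemize}
\item Let $t\le a_j$. The new parcels lighter than $t$ weigh $\sum2^{-i}a_j$, where the sum is over $i\geq1$ with $2^{-i}<(t/a_j)^\beta$. Hence $\Sigma'(t)\le\Sigma(t)+2a_j(t/a_j)^\beta\le t+T'(t)$.
\item Let $a_j<t\le w$. The minimality of $w$ gives $\Sigma(t)=\Sigma(a_j)$, and the new parcels lighter than $t$ weigh exactly $t$. Hence $\Sigma'(t)\le a_j+T(a_j)+t\le t+T'(t)$.
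\item Let $t>w$. Then $\Sigma'(t)=\Sigma(t)$.
\end{itemize}
This proves \eqref{invariant}.

To bound $T$, split $F$ into the sets $F_l=\{i\in F:t_i=2^{-l}a_i\}$, $l\ge0$. On $F_l$ the sequence $(a_i)$ is itself a chain under $a$. Thus
\[
T(t)\le\sum_{l\ge0}2^{1-l\beta}N(a)=:C_0N(a).
\]
Let $W$ be the least power of two larger than $(1+C_0)N(a)$. Before step $j$ we then have $\Sigma(a_j)\le a_j+C_0N(a)<W$. So there is a parcel of weight at least $a_j$, as claimed.

Finally, define $\mu_k$ by placing the weight of each parcel present after step $k$ at the center of its cube. A parcel is only ever replaced by parcels of the same total weight whose cubes lie in its own cube. Hence \eqref{mass} holds.
\end{proof}

\begin{proof}[Proof of Proposition \ref{construction}]
Take $Q_j$ and $\mu=\mu_k$ from Lemma \ref{parcels}, and write $\psi_j=a_j^{1/p}\psi_{Q_j}$. Let $\epsilon=\min\{\gamma,1-1/p\}$. We claim that for $j\le k$ and every cube $R$,
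\begin{equation}\label{bump}
\omega_{\psi_j}(R)\lesssim\min\{\rho,1/\rho\}^\epsilon\mu(R)^{1/p},\qquad\text{where }\rho=l(R)/l(Q_j).
\end{equation}
By scaling assume that $Q_j=(0,1)^n$ and $a_j=1$. We may also assume that the box $B=R\cap Q_j$ is nonempty. Let $d$ be its shortest side length. Then $B$ contains a dyadic cube with side length in $(d/4,d/2]$, so $\mu(R)\gtrsim d^{n+1}$ by \eqref{mass}.

If $R\subset Q_j$, then $d=\rho\le1$. As $\psi$ is Lipschitz,
\[
\omega_\psi(R)\lesssim\rho^{1+n/p}=\rho^{1-1/p}d^{(n+1)/p}.
\]
Otherwise $d<\rho$, so a shortest side of $B$ is an interval with an endpoint at $0$ or $1$. Then $\psi\le d^{n+1}\le d^{(n+1)/p}$ on $B$, and
\[
\omega_\psi(R)\le\rho^{n/p-n/q}\|\psi\|_{L^q(B)}\le\min\{\rho^{n/p},\rho^{n/p-n/q}\}\,d^{(n+1)/p}.
\]
This proves \eqref{bump}.

There is at most one bump at each dyadic scale. So we can sum \eqref{bump} over $j$ and obtain $\omega_f(R)^p\lesssim\mu(R)$ for $f=\sum_{j\le k}\psi_j$. Summing over disjoint cubes gives $\|f\|^p\lesssim\mu(\R^n)\lesssim N(a)$.
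\end{proof}

Call a positive sequence $\phi$ \emph{admissible} if
\begin{equation}\label{admissible}
H_j:=2^{jn/p}\phi_j\ \text{ is nondecreasing and }\ U_j:=2^{-jn/q}H_j\ \text{ is nonincreasing.}
\end{equation}
The sequence $m(f)$ is admissible for every nonzero $f$ for which it is finite. Indeed, $H_j$ and $U_j$ are then the suprema of $(\fint_Q|f|^q)^{1/q}$ and of $\|f\|_{L^q(Q)}$ over cubes of side length $2^{-j}$. The second main result says that \eqref{admissible} and Proposition \ref{upper} are the only restrictions on $m(f)$.

\begin{theorem}\label{rates}
Let $n\ge1$ and $1\le q<p<\infty$.
\begin{itemize}
\item[(i)] Every normalized $f\in JN_p(\R^n)$ satisfies $N(m(f)^p)\lesssim\|f\|_{JN_p}^p$. If $f\in CJN_p$, then also $N(m(f)^p\one_{[k,\infty)})\to0$ as $k\to\infty$.
\item[(ii)] For every admissible $\phi$ with $N(\phi^p)<\infty$ there is a nonnegative normalized $f\in JN_p(\R^n)$ such that
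\[
\|f\|_{JN_p}^p\approx N(\phi^p)\qquad\text{and}\qquad m_j(f)\approx\phi_j\quad\text{for all }j\in\Z.
\]
If $N(\phi^p\one_{[k,\infty)})\to0$ as $k\to\infty$, then $f$ can be chosen in $CJN_p$.
\end{itemize}
\end{theorem}

\begin{proof}
The first claim of (i) is Proposition \ref{upper}. For $g\in C_c^\infty(\R^n)$ we have $m_j(f)\le2\max\{m_j(f-g),2^{-jn/p}\|g\|_\infty\}$. By Lemma \ref{Nlemma}(i) and \eqref{weak},
\[
N(m(f)^p\one_{[k,\infty)})\lesssim\|f-g\|^p+2^{-kn}\|g\|_\infty^p,
\]
which gives the second claim.

For (ii) we first discard redundant scales. Let $H_j$ and $U_j$ be as in \eqref{admissible}. Order the pairs $(\lfloor\log_2H_j\rfloor,\lfloor\log_2U_j\rfloor)$ coordinatewise, and let $J$ contain one index for each maximal pair. As $\phi$ is bounded, $H_j\to0$ when $j\to-\infty$ and $U_j\to0$ when $j\to\infty$. So each pair is dominated by only finitely many pairs, and hence by a maximal one. Thus
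\begin{equation}\label{dominate}
\text{for each $k\in\Z$ there is $j\in J$ with $H_j\ge H_k/2$ and $U_j\ge U_k/2$.}
\end{equation}
Two maximal pairs differ in both coordinates. Together with \eqref{admissible} this gives
\begin{equation}\label{geometric}
\sum_{j\in J,\ j\le k}H_j\le4H_k,\qquad\sum_{j\in J,\ j>k}U_j\le4U_k.
\end{equation}

For $j\in J$ let $a_j$ be the power of two with $\phi_j^p\le a_j<2\phi_j^p$, and let $a_j=0$ otherwise. Then $2^{jn}a_j$ is nondecreasing on $J$, and $N(a)\le2N(\phi^p)$. Let $Q_j$, $j\in J$, be arbitrary cubes with $l(Q_j)=2^{-j}$, and put
\[
\psi_j=a_j^{1/p}\psi_{Q_j},\qquad f=\sum_{j\in J}\psi_j.
\]
We have $0\le\psi_j\lesssim H_j\one_{Q_j}$, and $\psi_j\gtrsim H_j$ on the concentric cube of half the side length. By \eqref{geometric} the series converges in $L^q_{loc}$, and for $l(Q)=2^{-k}$,
\[
\|f\|_{L^q(Q)}\lesssim2^{-kn/q}\sum_{j\in J,\ j\le k}H_j+\sum_{j\in J,\ j>k}U_j\lesssim U_k .
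\]
If $j$ is as in \eqref{dominate} and $Q$ is concentric with $Q_j$, then
\[
\|f\|_{L^q(Q)}\gtrsim\min\{U_j,2^{-kn/q}H_j\}\ge U_k/2.
\]
Hence $m_k(f)\approx\phi_k$ for all $k$, wherever the cubes lie.

It remains to place the cubes. By Lemma \ref{Nlemma}(ii) we can split $J$ into sets $J_0,J_1,\dots$, each bounded below, with $N(a\one_{J_i})\le2^{-i}N(a)$. Apply Proposition \ref{construction} to each nonempty $J_i$. Lower semicontinuity gives
\[
\|f\|\le\sum_i\Big\|\sum_{j\in J_i}\psi_j\Big\|\lesssim\sum_i2^{-i/p}N(a)^{1/p}\lesssim N(\phi^p)^{1/p}.
\]
Since $m(f)$ is bounded, $f$ is normalized, and the reverse inequality follows from (i).

If also $N(\phi^p\one_{[k,\infty)})\to0$, the sets $J_i$ can be chosen finite. Then $f$ is the limit in $JN_p$ of bounded functions with compact support. These belong to $L^p\subset CJN_p$, so $f\in CJN_p$.
\end{proof}

By \eqref{weak}, part (i) implies that $m_j(f)\to0$ as $j\to\pm\infty$. For $q=1$ this is the vanishing proved in \cite{KT}. For monotone lower bounds the characterization takes a simple form.

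\begin{corollary}\label{monotone}
Let $\phi_1\ge\phi_2\ge\dots>0$, and consider normalized functions $f$.
\begin{itemize}
\item[(i)] \emph{Small cubes.} There is $f\in JN_p$ with $m_j(f)\ge\phi_j$ for all $j\ge1$ if and only if $\phi_j=O(j^{-1/p})$. There is such an $f$ in $CJN_p$ if and only if $\phi_j=o(j^{-1/p})$.
\item[(ii)] \emph{Large cubes.} There is $f\in JN_p$ with $m_{-j}(f)\ge\phi_j$ for all $j\ge1$ if and only if $\sum_j\phi_j^p<\infty$.
\end{itemize}
\end{corollary}

\begin{proof}
A bounded nonnegative sequence $\phi\ne0$ on $\Z$ has the admissible majorant $\tilde\phi_j=\sup_l2^{-\gamma|l|}\phi_{j+l}$. By Lemma \ref{Nlemma}(i),
\[
N(\tilde\phi^p\one_{[k,\infty)})\le\sum_{l\in\Z}2^{-\gamma p|l|}N(\phi^p\one_{[k+l,\infty)}),
\]
and likewise $N(\tilde\phi^p)\lesssim N(\phi^p)$. So by Theorem \ref{rates}, $\phi$ is dominated by some $m(f)$ with $f\in JN_p$ if and only if $N(\phi^p)<\infty$. One can take $f\in CJN_p$ if and only if, in addition, $N(\phi^p\one_{[k,\infty)})\to0$.

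Extend the given sequence by zero. In case (i), a chain on $[k,\infty)$ that ends at $j$ has at most $j-k+1$ terms, each at most $\phi_j^p$. Hence
\[
N(\phi^p\one_{[k,\infty)})=\sup_{j\ge k}\,(j-k+1)\phi_j^p,\qquad k\ge1.
\]
In case (ii) the reflected sequence is nondecreasing on the negative integers, so $N$ equals $\sum_j\phi_j^p$.
\end{proof}

\begin{remark}
For $f\in L^p$, Hardy's inequality for the decreasing rearrangement of $|f|^q$ gives $\sum_jm_j(f)^p<\infty$. Corollary \ref{monotone} shows that this summability fails in $JN_p$, and even in $CJN_p$. Also, no upper bound tending to zero holds at every scale. Any null sequence is $p$-summable along a subsequence, so by the proof above it lies below some $m(f)$ infinitely often.
\end{remark}

Finally we treat a bounded cube, which we take to be $X=(0,1)^n$. Here $m_j(f)$ is defined for $j\ge0$ with cubes $Q\subset X$, and sequences are extended by zero to $j<0$.

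\begin{theorem}
Let $1\le q<p<\infty$. Every $f\in JN_p(X)$ satisfies
\[
N(m(f)^p)^{1/p}\lesssim\|f\|_{JN_p(X)}+\Big|\int_Xf\Big|.
\]
Conversely, if $(\phi_j)_{j\ge0}$ is admissible and $N(\phi^p)<\infty$, then there is $f\in JN_p(X)$ with $m_j(f)\approx\phi_j$ for all $j\ge0$.
\end{theorem}

\begin{proof}
For the converse, repeat the proof of Theorem \ref{rates}(ii) with indices $j\ge0$, and apply Proposition \ref{construction} once, with $S_0=X$. The resulting function vanishes outside $X$, so cubes in $X$ suffice to compute $m_j(f)$.

A constant $c$ has $m_j(c)=2^{-jn/p}|c|$, so in the first claim we may assume that $\int_Xf=0$. Extend $f$ by zero. By Proposition \ref{upper} it suffices to show that $\|f\|_{JN_p(\R^n)}\lesssim\|f\|_{JN_p(X)}$, for which we use a standard chaining argument.

Take a Whitney decomposition of $X$ and subdivide each cube a fixed number of times. We obtain cubes $V$ with $l(V)\approx\dist(V,\partial X)$ whose concentric dilates $9V$ lie in $X$, contain the neighbours of $V$, and split into a bounded number of disjoint families. Let $o_V$ be the mean oscillation of $f$ on $9V$, and put $g=\sum_V(\fint_V|f|)\one_V$. Then $\sum_V|V|o_V^p\lesssim\|f\|_{JN_p(X)}^p$.

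Join $x\in X$ to the center of $X$ by a segment. Every point $y$ of the segment has $\dist(y,\partial X)\gtrsim|x-y|$, so every cube $V$ along it satisfies $x\in CV$. Comparing the averages of $f$ over neighbouring cubes gives
\[
g\lesssim\one_X\int_X|f|+\sum_Vo_V\one_{CV}.
\]
Let $M$ be the Hardy-Littlewood maximal operator. For $v\in L^{p'}$ we have $\int_{CV}|v|\lesssim\int_VMv$. By duality,
\[
\Big\|\sum_Vo_V\one_{CV}\Big\|_{L^p}\lesssim\Big\|\sum_Vo_V\one_V\Big\|_{L^p},
\]
and therefore $\|g\|_{L^p}\lesssim\|f\|_{JN_p(X)}$.

If a cube $R$ meets $\partial X$, then all cubes $V$ that meet $R$ lie in $CR$. Hence $\fint_R|f|\lesssim\inf_RMg$. In a disjoint family, such cubes contribute at most $C\|Mg\|_{L^p}^p\lesssim\|f\|_{JN_p(X)}^p$. Every other cube lies in $X$ or is disjoint from it, and the claim follows.
\end{proof}

\end{document}
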